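\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsfonts,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newenvironment{proof}{{\bf Proof:\ }}{\hfill$\Box$\medskip}

\newcommand{\Exp}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\ee}{{\rm e}}

\begin{document}

\title{Linear sketches with private randomness need $\tilde\Theta(n^{1/3})$ bits to decide connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Each vertex of an $n$-vertex graph applies a random linear map to its row of the adjacency matrix and sends the result to a referee. How long must the messages be if the referee is to decide whether the graph is connected? With public randomness, a polylogarithmic number of bits is enough. We prove that with \emph{private} randomness the answer is $\tilde\Theta(n^{1/3})$. The lower bound holds for linear maps into arbitrary abelian groups, when edges may have polynomially bounded multiplicities. For maps that are linear over $\FF_2$ we prove that $\Omega(\sqrt n)$ bits are needed, even on simple graphs. Thus the exponent $1/2$ in the protocol of Holm, King, Thorup, Zamir and Zwick is optimal for sketches built from XORs, and the exponent $1/3$ is optimal for linear sketches in general.
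\end{abstract}

\section{Introduction}\label{S-intro}

Consider a graph in which every vertex knows its incident edges and sends one message to a referee. Ahn, Guha and McGregor~\cite{AGM} showed that messages of polylogarithmic length let the referee decide connectivity. Their messages are \emph{linear sketches}, and their protocol depends on all vertices using the same random hash functions.

Holm, King, Thorup, Zamir and Zwick~\cite{HKTZZ} asked what can be done when every vertex has only its own coins. They proved that if each vertex samples $k\ge c\log n$ incident edges, then in expectation only $O(n/k)$ edges join different components of the sample. Recovering these edges with a deterministic XOR sketch, they obtained a protocol with messages of $O(\sqrt n\log n)$ bits. The best published lower bound for private randomness is $\Omega(\log^3n)$, and it holds for public randomness as well~\cite{Yu}.

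We close this gap, up to logarithmic factors, for linear sketches. We show that, for such sketches, no use of private coins does substantially better than sampling edges and adding a deterministic sketch.

\subsection{Our results}\label{sub-results}

A \emph{multigraph} on $V=\{1,\dots,n\}$ gives each pair $\{u,v\}$ of distinct vertices a multiplicity $w(u,v)\in\{0,1,\dots,n^4\}$. The \emph{row} of $v$ is the vector $w_v=(w(v,u))_{u\in V}$, where $w(v,v)=0$.

\begin{definition}[Private linear protocols]\label{D-linear}
A \emph{sketch of length $s$} for a vertex $v$ is a homomorphism from $\ZZ^V$ to an abelian group that takes at most $2^s$ values on the possible rows of~$v$. In a \emph{private linear protocol} of length $s$, every vertex $v$ independently draws such a sketch $h_v$ from a finitely supported distribution $\DD_v$. The referee is told $h_v$ and $h_v(w_v)$ for every $v$.

A \emph{private XOR protocol} is defined in the same way, except that the input is a simple graph and each $h_v$ is a linear map from $\FF_2^V$ to $\FF_2^s$.
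\end{definition}

The definition covers sketches over the integers, the reals and finite fields, as well as mixtures of these. Different vertices may use unrelated distributions. Telling the referee the maps $h_v$ for free only strengthens the lower bounds. Sampling a random neighbor can be done by a linear sketch at polylogarithmic cost; see~\cite{JST} and Section~\ref{sub-sampler}.

\begin{theorem}[Main Theorem]\label{T-main}
Every private linear protocol that decides the connectivity of $n$-vertex multigraphs with error probability at most $1/3$ has length $\Omega(n^{1/3}/\log^{4/3}n)$.
\end{theorem}

The exponent is best possible.

\begin{theorem}[Matching protocol]\label{T-upper}
There is a private linear protocol of length $O(n^{1/3}\log^2n)$ that always rejects a disconnected multigraph, and accepts a connected one with probability at least $2/3$. The referee does not need to be told the coins of the vertices.
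\end{theorem}

Theorem~\ref{T-upper} is a short consequence of the $k$-out sampling theorem and a lemma of Parter and Tzalik~\cite{PT}. We include it to show that Theorem~\ref{T-main} is tight. The contribution of this paper lies in the lower bounds.

For XOR sketches the answer is different.

\begin{theorem}[Main Theorem for XOR sketches]\label{T-xor}
Every private XOR protocol that decides the connectivity of simple $n$-vertex graphs with error probability at most $1/3$ has length $\Omega(\sqrt n)$.
\end{theorem}

The protocol of~\cite{HKTZZ} becomes an XOR protocol of length $\tilde O(\sqrt n)$ once its sample is produced by $\ell_0$-samplers over $\FF_2$. It is therefore optimal among XOR protocols up to logarithmic factors, even if the referee only has to output one bit.

Our results have two limitations. Both lower bounds use linearity, and the hard instances for Theorem~\ref{T-main} have parallel edges. Polynomially bounded multiplicities are the usual setting for linear sketches, but a nonlinear protocol can simply ignore them. We do not prove a lower bound for unrestricted protocols. We expect the same answer there.

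\begin{conjecture}
Every private randomness protocol that decides the connectivity of simple graphs, linear or not, needs messages of $n^{1/3-o(1)}$ bits.
\end{conjecture}

\subsection{Previous results on connectivity sketches}\label{sub-prev}

The model was introduced by Becker et al.~\cite{BMN}. Becker, Montealegre, Rapaport and Todinca~\cite{BMRT} separated public randomness, private randomness and determinism in it, using problems other than connectivity. With public randomness, Nelson and Yu~\cite{NY} proved that finding a spanning forest needs $\Omega(\log^3n)$ bits per vertex, and Yu~\cite{Yu} extended this to deciding connectivity.

Robinson and Tan~\cite{RT} recently proved an $\Omega(n^{1/3})$ lower bound for protocols that are deterministic or have exponentially small error. Their theorem does not assume linearity, but it gives nothing at constant error. Holm and Lolck~\cite{HL} gave a deterministic protocol with $n/3+O(\log n)$ bits per vertex. They note that it is open whether a restriction to private randomness strengthens the public randomness lower bounds.

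The sampling theorem of~\cite{HKTZZ} was extended to every $k\ge2$ by Chen and Chen~\cite{CC}. Parter and Tzalik~\cite{PT} studied deterministic fault-tolerant connectivity oracles. They showed that an integer sketch with $\tilde O(t)$ entries per vertex cannot hide a nonempty cut with fewer than about $t^2$ edges.

The standard way of removing private coins from a simultaneous protocol is due to Babai and Kimmel~\cite{BK}. It multiplies the length of one player's message by the total length of the other messages. With $n$ players this gives nothing here, and we use a different argument.

\subsection{Comparing XOR sketches and integer sketches}\label{sub-compare}

The two exponents have a common explanation. Suppose that the graph consists of two dense halves joined by a few edges. If each vertex samples $s$ edges, then a cut with $n/s$ edges is likely to be noticed. Smaller cuts are left to the deterministic part of the protocol.

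An XOR sketch of length $s$ can miss a star with $O(s)$ edges, which leads to the equation $s=n/s$. Over the integers the edges of a cut all have the same sign, so they cancel less easily, and a well chosen sketch notices every cut with fewer than about $s^2$ edges. This leads to $s^2=n/s$. Theorems~\ref{T-main} and~\ref{T-xor} show that these two estimates are correct for every way of choosing the sketches privately.

\subsection{An application to Las Vegas protocols}\label{sub-vegas}

Holm et al.~\cite{HKTZZ} asked for a version of their connectivity test with one-sided error. The protocol of Theorem~\ref{T-upper} is such a test, as its answer ``connected'' is always right. For linear sketches, the other kind of one-sided error is far more expensive.

\begin{corollary}\label{C-vegas}
Suppose that a linear protocol, which may use public randomness, never rejects a connected multigraph and rejects each disconnected one with probability at least $1/2$. Then its length is $\Omega(n/\log^2n)$. In particular, this holds for protocols with zero error.
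\end{corollary}

\section{Proof of the lower bounds}\label{S-proof}

Entropy $H$ and mutual information $I$ are measured in nats, and $\TV$ denotes total variation distance. We assume throughout that $s\ge1$ and that $n$ is large. A \emph{pattern} on a set $S\subseteq V$ assigns a number $D(u,v)$ to each pair of distinct vertices of $S$, and zero to all other pairs. The numbers lie in $\ZZ$ for linear protocols and in $\FF_2$ for XOR protocols. The row of $v$ in the pattern is denoted by $D_v$.

\subsection{Overview of the proof}\label{sub-overview}

We split $V$ into two random sides $A$ and $B$ and put a dense random graph on each side. The resulting graph $G$ is disconnected. We then pick small sets $X\subset A$ and $R\subset B$, and add a pattern $D$ on $X\cup R$ that creates edges between the sides.

The pattern must be chosen without knowing the sketches $h_v$. We therefore draw a second, independent sketch $g_v$ from $\DD_v$ for each $v\in X\cup R$. We call it the \emph{decoy} of $v$, and we choose $D$ so that $g_v(D_v)=0$ for all $v\in X\cup R$.

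The real sketches will usually not vanish on $D$. Nevertheless, we show in Section~\ref{sub-decoy} that the referee can hardly tell $G$ from $G+D$, provided that $s|X||R|\ll n$. To see why, consider side $A$, and imagine that the vertices of $R$ had joined it and sent their decoy sketches. Since the coins are private, $R$ would look like any other group of vertices on that side. There are about $n/|R|$ such groups, while the messages of $X$ contain only $s|X|$ bits. So once all other messages are known, the edges of a typical group say almost nothing more about the messages of $X$. This lets us pass from the real sketches to the decoys.

What remains is a deterministic problem on $X\cup R$. Over $\FF_2$ it is solved by counting dimensions, with $|X|=1$ and $|R|=O(s)$. Over the integers the pattern must also be nonnegative between $X$ and $R$. We achieve this with $|X|,|R|=O(s\log^2n)$.

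\subsection{Replacing private sketches by decoys}\label{sub-decoy}

Let $\nu$ be the uniform distribution on $\{n^3+1,\dots,2n^3\}$ in the case of linear protocols, and on $\FF_2$ in the case of XOR protocols.

Fix integers $p,q\ge1$ with $p+q\le n/4$. A random \emph{configuration} $\omega$ consists of the following.
\begin{itemize}
\item A uniformly random partition of $V$ into sets $X,R,A_0,B_0$, where $|X|=p$, $|R|=q$, and the sizes of $A_0$ and $B_0$ are fixed and differ by at most one. Thus $|A_0|,|B_0|\ge n/3$.
\item Independent decoys $g_v\sim\DD_v$ for $v\in X\cup R$.
\end{itemize}
Put $A=A_0\cup X$ and $B=B_0\cup R$. Given $\omega$, the graph $G$ has independent weights with law $\nu$ on all pairs inside $A$ and all pairs inside $B$, and weight zero on all other pairs. The real sketches $h_v$ are drawn independently of all this.

For a pattern $D$ on $X\cup R$, let $\Delta(\omega,D)$ be the total variation distance between the referee's views on $G$ and on $G+D$. Here $\omega$ and $D$ are fixed, and the weights of $G$ and the real sketches are random. Let $\delta(D)$ be the total variation distance between $w$ and $w+D$, where $w$ gives independent weights with law $\nu$ to all pairs in $X\cup R$. Then
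\begin{equation}\label{E-delta}
\delta(D)=0\ \text{ over }\FF_2,\qquad\qquad
\delta(D)\le n^{-3}\sum_{\{u,v\}}|D(u,v)|\ \text{ over }\ZZ .
\end{equation}

\begin{lemma}[Decoy lemma]\label{L-decoy}
Consider a private linear or XOR protocol of length $s$. Let $D=D(\omega)$ be any pattern on $X\cup R$ such that $g_v(D_v)=0$ for every $v\in X\cup R$. Then
\[
\Exp_\omega\bigl[\Delta(\omega,D)\bigr]\;\le\;5\sqrt{\frac{spq}{n}}+2\,\Exp_\omega[\delta(D)]\;.
\]
\end{lemma}

\begin{proof}
For fixed $\omega$, the sketches and messages of $A$ are independent of those of $B$. Adding $D$ shifts the message of each $v\in X\cup R$ by $h_v(D_v)$ and changes nothing else. Hence $\Delta\le\Delta_A+\Delta_B$, where $\Delta_A$ and $\Delta_B$ are the distances between the corresponding parts of the two views. We bound $\Delta_A$. The argument for $\Delta_B$ is symmetric.

\paragraph{Enlarging side $A$.}
Let $C=A_0\cup R$. Give every pair in $X\cup C$ an independent weight with law $\nu$, using the weights of $G$ on the pairs inside $A$. Call these weights $w^+$. Put $f_v=h_v$ for $v\in A$ and $f_v=g_v$ for $v\in R$, and let $Y_v=f_v(w^+_v)$. For $U\subseteq C$, let $W(U)$ be the list of the weights $w^+$ of all pairs that meet $U$.

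Let $k=\lfloor|C|/q\rfloor$, so that $k\ge|A_0|/q\ge n/(3q)$. Choose $i$ uniformly from $\{1,\dots,k\}$, and let $Z$ be a uniformly random subset of $A_0$ of size $(i-1)q$. Define
\[
F=\bigl(\,(f_v)_{v\in X\cup C},\ (Y_v)_{v\in C},\ W(Z)\,\bigr),
\qquad
\eta=I\bigl(Y_X;\,W(R)\mid F\bigr),
\]
where $Y_X=(Y_v)_{v\in X}$ and the mutual information is computed with $\omega$ and $Z$ fixed. We claim that
\begin{equation}\label{E-eta}
\Exp[\eta]\;\le\;\frac{sp\ln2}{k}\;\le\;\frac{3spq\ln 2}{n}\;.
\end{equation}

Condition on the sets $X$ and $C$. Whichever subset of $C$ plays the role of $R$, the maps $f=(f_v)_{v\in X\cup C}$ are independent, with laws $\DD_v$. This is the step that uses private randomness. Thus $(f,w^+)$ is independent of $(Z,R)$. Moreover, $(Z,R)$ has the same law as $(R_1\cup\dots\cup R_{i-1},R_i)$, where $R_1,\dots,R_k$ is a uniformly random sequence of disjoint $q$-element subsets of $C$.

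Averaging $\eta$ over the decoys amounts to treating all of $f$ as random in the conditional mutual information. For every fixed sequence $R_1,\dots,R_k$, the chain rule gives
\[
\sum_{i=1}^k I\bigl(Y_X;\,W(R_i)\mid f,\,(Y_v)_{v\in C},\,W(R_1\cup\dots\cup R_{i-1})\bigr)
\;\le\;H(Y_X\mid f)\;\le\;sp\ln2\;.
\]
Averaging over $i$ and over the sequence proves~\eqref{E-eta}.

\paragraph{Shifting the messages of $X$.}
Now fix $\omega$ and $Z$. Let $\gamma=(h_v(D_v))_{v\in X}$, and note that $\gamma$ is determined by $F$.

Suppose that we replace $w^+$ by $w^++D$. Then $Y_X$ changes by $\gamma$. The messages of $R$ do not change, because $g_v(D_v)=0$. The messages of $A_0$ and the list $W(Z)$ do not change, because $D$ is supported on pairs in $X\cup R$. Therefore
\begin{equation}\label{E-shift}
\TV\bigl((Y_X,F),\,(Y_X+\gamma,F)\bigr)\;\le\;\delta(D)\;.
\end{equation}

Let $\widetilde W$ be drawn from the conditional law of $W(R)$ given $F$, conditionally independently of $Y_X$. By Pinsker's inequality, the triples $(Y_X,F,W(R))$ and $(Y_X,F,\widetilde W)$ are at distance at most $\sqrt{\eta/2}$. The same is true after $\gamma$ is added to the first entry of both. Since $\widetilde W$ is generated from $F$ alone, appending it to both sides of~\eqref{E-shift} does not increase the distance. By the triangle inequality,
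\begin{equation}\label{E-triple}
\TV\bigl((Y_X,F,W(R)),\,(Y_X+\gamma,F,W(R))\bigr)\;\le\;\sqrt{2\eta}+\delta(D)\;.
\end{equation}

\paragraph{Removing $R$ again.}
For $v\in A$, let $w^+_v|_R$ be the row $w^+_v$ with all entries outside $R$ set to zero. It is determined by $W(R)$. By linearity, the message of $v$ in $G$ is $Y_v-h_v(w^+_v|_R)$.

This formula maps the first triple in~\eqref{E-triple} to the view of side $A$ on $G$, and the second triple to the view of side $A$ on $G+D$. Hence $\Delta_A\le\sqrt{2\eta}+\delta(D)$. By~\eqref{E-eta} and Jensen's inequality, $\Exp[\sqrt{2\eta}\,]\le2.1\sqrt{spq/n}$. Adding the same bound for side $B$ completes the proof.
\end{proof}

\subsection{XOR sketches}\label{sub-xor}

As a warm-up we prove Theorem~\ref{T-xor}.

\medskip\noindent
{\bf Proof of Theorem~\ref{T-xor}:\ }
Suppose that $s\le c\sqrt n$ for a small constant $c$. Let $m=40s$, $p=1$ and $q=m-1$. Condition on the set $S=X\cup R$ and on the decoys. The single vertex of $X$ is then uniformly distributed in $S$.

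The patterns $D$ on $S$ with $g_v(D_v)=0$ for all $v\in S$ form a subspace of codimension at most $sm$. Call a pair \emph{blocked} if every pattern in this subspace vanishes on it. The coordinate functionals of blocked pairs are linearly independent and annihilate the subspace, so there are at most $sm$ of them. Hence at most $2sm/(m-1)\le4s$ vertices of $S$ have all their pairs in $S$ blocked.

With probability at least $9/10$, therefore, the subspace contains a pattern $D$ with an edge between $X$ and $R$. We use such a pattern when it exists, and $D=0$ otherwise.

The graph $G$ is always disconnected. In $G+D$ each side still carries a uniformly random graph. So if $D\ne0$, then $G+D$ is connected with probability $1-o(1)$, and correctness of the protocol gives $\Delta(\omega,D)\ge1/3-o(1)$. Thus $\Exp[\Delta]\ge3/10-o(1)$. On the other hand, Lemma~\ref{L-decoy} and~\eqref{E-delta} give $\Exp[\Delta]\le5\sqrt{40s^2/n}\le32c$. This is a contradiction if $c$ is small enough.
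\hfill$\Box$

\subsection{Main challenge: Making the cut nonnegative}\label{sub-sign}

Over the integers, the pigeonhole principle gives many patterns on which the decoys vanish, but their signs are not under our control. We cannot add a pattern that has a negative entry between the two sides. The next lemma combines many such patterns into one with the signs we need.

\begin{lemma}[Sign lemma]\label{L-sign}
Let $S$ be a set of $m\ge2$ vertices, where $m\ge4000\,s\ln^2m$, and fix a sketch $g_v$ of length $s$ for each $v\in S$. Split $S$ into $X$ and $R$ by independent fair coins. With probability at least $1-3/m$ there is an integer pattern $D$ on $S$ such that
\begin{enumerate}
\item $g_v(D_v)=0$ for every $v\in S$;
\item $D$ is nonnegative on all pairs between $X$ and $R$, and positive on at least one;
\item all entries of $D$ have absolute value less than $m^3$.
\end{enumerate}
\end{lemma}

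\begin{proof}
The hypothesis implies $m>10^5$. Write $g(D)=(g_v(D_v))_{v\in S}$, and let $N=\binom m2$ and $\tau=1/(600\ln^2m)$. The split plays no part in the first two steps.

\paragraph{Discarding the pairs that the sketches reveal.}
For a set $E$ of pairs in $S$, let $z$ be a uniformly random $0/1$ pattern supported on $E$, and let $\phi(E)=H(g(z))$. Then $0\le\phi(E)\le sm\ln2$. Given the entry $z_e$, the value $g(z)$ is a fixed translate of the contribution of the other pairs. Hence
\[
I(z_e;\,g(z))\;=\;\phi(E)-\phi(E\setminus\{e\})\qquad\text{for every }e\in E.
\]
Start with the set of all pairs, and repeatedly discard a pair for which this quantity exceeds $\tau$. Each step decreases $\phi$ by more than $\tau$, so the number of discarded pairs is at most
\begin{equation}\label{E-discard}
\frac{sm\ln2}{\tau}\;\le\;416\,sm\ln^2m\;<\;\frac{m^2}{8}\;.
\end{equation}
From now on $E$ is the final set, and vectors and matrices are indexed by $E$.

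\paragraph{A random pattern on which the sketches vanish.}
Let $z'$ be a copy of $z$ that is conditionally independent of $z$ given $g(z)$, and let $y=z-z'$. Then $y$ has entries in $\{-1,0,1\}$ and $g(y)=0$.

Let $\mu=\Exp[z\mid g(z)]$ and $K=4\,\Cov(\mu)$. Since $\Cov(z)=\mathrm{Id}/4$, the law of total covariance gives
\begin{equation}\label{E-cov}
\Exp[yy^{T}]\;=\;2\,\Exp\bigl[\Cov(z\mid g(z))\bigr]\;=\;\tfrac12(\mathrm{Id}-K)\;.
\end{equation}
In particular, $0\preceq K\preceq\mathrm{Id}$. By Pinsker's inequality,
\[
K_{ee}\;=\;4\,\Exp\bigl[(\mu_e-\tfrac12)^2\bigr]\;\le\;2\,I(z_e;g(z))\;\le\;2\tau\;.
\]
As $K^2\preceq K$, it follows that $\sum_{e'}K_{ee'}^2\le2\tau$ for every $e\in E$.

\paragraph{Choosing the split.}
Let $x_v=1$ for $v\in X$ and $x_v=-1$ for $v\in R$. Define $\sigma_{\{u,v\}}=-x_ux_v$, so that $\sigma_e=1$ exactly when $e$ joins $X$ and $R$.

For fixed $e$, the entry $(K\sigma)_e$ is a homogeneous multilinear polynomial $Q$ of degree two in the independent signs $x_v$. Its second moment is $\sum_{e'}K_{ee'}^2\le2\tau$. The hypercontractive inequality~\cite[Theorem~9.21]{OD} states that such a polynomial satisfies $\|Q\|_\lambda\le(\lambda-1)\|Q\|_2$ for every $\lambda\ge2$. Taking $\lambda=3\ln m$, we get
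\[
\Pr\bigl[\,|(K\sigma)_e|\ge\tfrac12\,\bigr]\;\le\;\bigl(2\lambda\sqrt{2\tau}\,\bigr)^{\lambda}
\;=\;\Bigl(\frac{6}{\sqrt{300}}\Bigr)^{\lambda}\;\le\;\ee^{-\lambda}\;=\;m^{-3}\;.
\]
The number of pairs between $X$ and $R$ is $\bigl(m^2-(\sum_vx_v)^2\bigr)/4$. By Markov's inequality, it exceeds $m^2/8$ with probability at least $1-2/m$. In that case~\eqref{E-discard} shows that one of these pairs lies in $E$.

Thus, with probability at least $1-3/m$, the set $E$ contains a pair between $X$ and $R$, and $|(K\sigma)_e|<\frac12$ for every $e\in E$. Fix such a split.

\paragraph{Constructing the pattern.}
Let $y^{(1)},\dots,y^{(L)}$ be independent copies of $y$, where $L=m^3$, and put
\[
D\;=\;\sum_{j=1}^{L}\langle y^{(j)},\sigma\rangle\,y^{(j)}\;.
\]
This is an integer pattern supported on $E$, and $g(D)=0$. By~\eqref{E-cov}, $\Exp[D]=\frac L2(\sigma-K\sigma)$. Hence $\sigma_e\Exp[D_e]$ lies between $L/4$ and $3L/4$ for every $e\in E$.

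Each summand of $D_e$ has absolute value at most $N$. By~\eqref{E-cov}, its second moment is at most $\Exp[\langle y,\sigma\rangle^2]\le N/2$. Bernstein's inequality gives
\[
\Pr\bigl[\,|D_e-\Exp[D_e]|\ge L/8\,\bigr]\;\le\;2\exp\Bigl(-\frac{3L}{224N}\Bigr)\;\le\;2\ee^{-3m/112}\;<\;\frac1N\;.
\]
So for some outcome we have $0<\sigma_eD_e<L$ for every $e\in E$. This pattern has all three properties.
\end{proof}

\subsection{Completing the proof}\label{sub-complete}

{\bf Proof of Theorem~\ref{T-main}:\ }
Suppose that $s\le c\,n^{1/3}/\ln^{4/3}n$ for a small constant $c$, and let $m=\lceil4000\,s\ln^2n\rceil$. Then $m\le\sqrt n$ and $sm^2\le4001^2c^3n$.

Choose a uniformly random set $S$ of $m$ vertices, draw decoys for its vertices, and split it into $X$ and $R$ by fair coins. Split the remaining vertices evenly at random into $A_0$ and $B_0$. Let $D$ be a pattern as in Lemma~\ref{L-sign} if there is one, and let $D=0$ otherwise.

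Suppose that $D\ne0$. The weights of $G$ inside the two sides lie between $n^3+1$ and $2n^3$, and the entries of $D$ are smaller than $m^3$ in absolute value. So $G+D$ is a legal multigraph in which all pairs inside a side have positive weight. It also has an edge between the sides, so it is connected, whereas $G$ is not. Therefore $\Delta(\omega,D)\ge1/3$, and
\[
\Exp[\Delta]\;\ge\;\tfrac13\bigl(1-\tfrac3m\bigr)\;>\;\tfrac14\;.
\]

If $X$ or $R$ is empty, then $D=0$ and $\Delta=0$. Conditioned on any other sizes $p=|X|$ and $q=|R|$, our choices form a random configuration in the sense of Section~\ref{sub-decoy}, with $pq\le m^2/4$. By~\eqref{E-delta}, $\delta(D)\le m^5/(2n^3)\le n^{-1/2}/2$. Lemma~\ref{L-decoy} now gives
\[
\Exp[\Delta]\;\le\;\tfrac52\sqrt{sm^2/n}+n^{-1/2}\;.
\]
This is less than $1/4$ if $c$ is small enough, a contradiction.
\hfill$\Box$

\medskip\noindent
{\bf Proof of Corollary~\ref{C-vegas}:\ }
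Suppose that $n\ge4000\,s\ln^2n$. Split $V$ into $X$ and $R$ by fair coins. Let $G_X$ have weight $n^3$ on all pairs inside $X$ and inside $R$, and weight zero on all other pairs.

Fix the coins of the protocol, and apply Lemma~\ref{L-sign} to its actual sketches, with $S=V$. With probability at least $1-3/n$ over the split, there is a pattern $D$ such that $G_X+D$ is a connected multigraph that produces the same messages as $G_X$. The referee cannot reject these messages.

So $G_X$ is rejected with probability at most $3/n$, taken over the split and the coins. But $G_X$ is disconnected unless $X$ or $R$ is empty, so this probability must be at least $\frac12(1-2^{1-n})$, a contradiction.
\hfill$\Box$

\section{One-way connectivity protocol with private randomness}\label{S-protocol}

We now prove Theorem~\ref{T-upper}. The protocol follows the plan of~\cite{HKTZZ}, with a stronger deterministic sketch. We use the following form of the sampling theorem, in which edges are drawn with replacement.

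\begin{theorem}[Chen and Chen~\cite{CC}, extending~\cite{HKTZZ}]\label{T-kout}
There is a constant $b$ with the following property. Let $k\ge2$ be an integer, and let each vertex of a simple $n$-vertex graph independently choose $k$ incident edges uniformly with replacement. Then the expected number of edges that join different components of the chosen subgraph is at most $bn/k$.
\end{theorem}

\subsection{Sampling by linear measurements}\label{sub-sampler}

In a \emph{trial at level $j$}, a vertex $v$ privately chooses a set $U$ that contains each vertex independently with probability $2^{-j}$. It sends the three sums
\[
\alpha_i=\sum_{u\in U}w(v,u)\,u^i,\qquad i=0,1,2,
\]
which take $O(\log n)$ bits. By the equality case of the Cauchy--Schwarz inequality, $U$ contains exactly one neighbor of $v$ if and only if $\alpha_0>0$ and $\alpha_1^2=\alpha_0\alpha_2$. The trial then \emph{succeeds}, and the neighbor is $\alpha_1/\alpha_0$. Thus a trial never reports a false edge. Given success, the reported vertex is uniform among the distinct neighbors of $v$.

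If $v$ has $d\ge1$ distinct neighbors and $2d\le2^j<4d$, then a trial at level $j$ succeeds with probability $d2^{-j}(1-2^{-j})^{d-1}\ge1/8$. Let $v$ perform $16k$ trials at each level $j\le\lceil\log_2n\rceil+2$. By Chernoff's bound, at least $k$ trials at the appropriate level succeed, except with probability at most $\ee^{-k/4}$. The trials take $O(k\log^2n)$ bits in total.

\subsection{Testing small cuts}\label{sub-cuts}

Let $t\ge1$, $\ell=\lceil8\log_2n\rceil$ and $r=64t\ell$. Assign to each vertex $v$ a set $\Gamma(v)\subseteq\{1,\dots,r\}$ of size $\ell$ such that, writing $\Gamma(U)=\bigcup_{v\in U}\Gamma(v)$,
\begin{equation}\label{E-expand}
|\Gamma(U)|\ge\tfrac34\,\ell\,|U|\qquad\text{whenever }|U|\le2t\;.
\end{equation}
Such sets exist by a standard argument. Let each vertex pick a random element from each of $\ell$ blocks of size $64t$. Within a set $U$ of at most $2t$ vertices, each pick repeats an earlier one with probability at most $1/32$. So $U$ violates~\eqref{E-expand} with probability at most $2^{\ell|U|}32^{-\ell|U|/4}\le n^{-2|U|}$, and a union bound applies.

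Let $a_v\in\{0,1\}^r$ be the indicator vector of $\Gamma(v)$. Vertex $v$ sends the integer vector $c_v=\sum_uw(v,u)\,a_u$, which takes $O(t\log^2n)$ bits. For any $A\subseteq V$, the referee can compute the matrix
\[
\Phi(A)\;=\;\sum_{v\in A}\bigl(a_vc_v^T-c_va_v^T\bigr)
\;=\;\sum_{v\in A}\sum_{u\notin A}w(v,u)\bigl(a_va_u^T-a_ua_v^T\bigr)\;.
\]
The second equality holds because the two terms of each pair inside $A$ cancel. In particular, $\Phi(A)=0$ if no edge leaves $A$.

The following lemma and its proof are due to Parter and Tzalik~\cite{PT}. We repeat the proof because we need it with multiplicities.

\begin{lemma}\label{L-cut}
Let $J$ be the set of pairs of positive weight with exactly one endpoint in $A$. If $J\ne\emptyset$ and $\Phi(A)=0$, then $|J|>3t^2/4$.
\end{lemma}

\begin{proof}
We first note that disjoint nonempty sets $P$ and $Q$ with $\Gamma(P)=\Gamma(Q)$ both have more than $t$ elements. Otherwise, assume that $|P|\le\min\{|Q|,t\}$, and take $Q'\subseteq Q$ with $|Q'|=|P|$. Then $\ell|P|\ge|\Gamma(P)|=|\Gamma(P\cup Q')|\ge\frac32\ell|P|$, which is impossible.

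For $1\le i\le r$, let $T_i=\{v:i\in\Gamma(v)\}$. Let $P_i\subseteq A$ be the set of $J$-neighbors of $T_i\setminus A$, and let $Q_i\subseteq V\setminus A$ be the set of $J$-neighbors of $T_i\cap A$. Row $i$ of the equation $\Phi(A)=0$ says that a positive combination of the vectors $a_u$, $u\in Q_i$, equals a positive combination of the vectors $a_v$, $v\in P_i$. Hence $\Gamma(P_i)=\Gamma(Q_i)$.

Let $P$ be the set of endpoints of $J$ in $A$. If $i\in\Gamma(P)$, then $Q_i$ is nonempty. So $P_i$ is nonempty as well, and $|P_i|,|Q_i|>t$. As $P_i\subseteq P$, we get $|P|>t$, and therefore $|\Gamma(P)|\ge\frac34\ell t$. The endpoint in $A$ of each pair of $J$ lies in exactly $\ell$ of the sets $T_i$. Thus $\ell|J|\ge\sum_{i\in\Gamma(P)}|Q_i|>\frac34\ell t^2$.
\end{proof}

\subsection{$O(n^{1/3}\log^2n)$-bit messages using private randomness}\label{sub-protocol}

Let $k=t=\lceil(6bn)^{1/3}\rceil$. Each vertex sends the trials of Section~\ref{sub-sampler} and the vector $c_v$ of Section~\ref{sub-cuts}. This is a linear sketch of length $O(n^{1/3}\log^2n)$.

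Let $G'$ be the graph formed by the edges that the successful trials report. The referee rejects if and only if $\Phi(A)=0$ for some set $A\ne\emptyset,V$ that is a union of components of $G'$. We do not attempt to make this search efficient.

If the input is disconnected, then each of its components is such a set, so the referee always rejects.

Suppose that the input is connected. Except with probability at most $n\ee^{-k/4}=o(1)$, every vertex has $k$ successful trials at its appropriate level. Conditioned on this, $G'$ contains a sample as in Theorem~\ref{T-kout} of the underlying simple graph. By Markov's inequality, the probability that more than $3t^2/4$ pairs of positive weight join different components of $G'$ is then at most $4bn/(3kt^2)<1/4$. If this does not happen, every set $A$ that the referee considers has between $1$ and $3t^2/4$ such pairs leaving it. Lemma~\ref{L-cut} gives $\Phi(A)\ne0$, and the referee accepts. This proves Theorem~\ref{T-upper}.

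\section*{Acknowledgment of earlier ideas}

Hiding one group of vertices among many, so that the messages of a small set say little about it, is an idea from the lower bounds of Nelson and Yu~\cite{NY} and Yu~\cite{Yu}. The averaging over a random number of revealed groups in~\eqref{E-eta} is the chain rule argument used in correlation rounding; see, for example, Raghavendra and Tan~\cite{RaT}.

\end{document}
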